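\documentclass[pre,floats,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{Community detection beyond the limit of Gaussian rounding using extremal moves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The best polynomial-time guarantee for modularity maximization is an additive error of $0.3790$, obtained by Gaussian rounding of a semidefinite relaxation. We prove that extremal moves applied after the rounding improve on it. One sweep lowers the error on every network to $0.3790-c(1/\langle k\rangle+C)$, where $\langle k\rangle$ is the mean degree, $C$ is a clustering coefficient and $c>0$ is an absolute constant. We also prove that, on networks that are sparse or clustered, extremal dynamics beats the worst-case error of every Gaussian rounding rule by a margin independent of the size and of the maximum degree.
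\end{abstract}

\maketitle

Social, biological and technological networks are often organized in groups of nodes with many internal links and few external ones \cite{gn}. The most common way to find these communities is to maximize the modularity \cite{ng}. Consider a simple undirected network with $L$ links and $N$ nodes of degrees $k_i\ge1$, and put $p_i=k_i/2L$. The modularity of a partition is
\begin{equation}
Q=\sum_r(e_{rr}-a_r^2),
\end{equation}
where $e_{rr}$ is the fraction of links inside community $r$ and $a_r=\sum_{i\in r}p_i$. Computing its maximum $Q^*$ is NP-hard \cite{brandes}.

Duch and Arenas \cite{da} attacked this problem with Extremal Optimization \cite{bp}, which starts from a random split and keeps moving the least fit nodes. Their method and later heuristics \cite{louvain,leiden} work well in practice, but come with no polynomial-time bound on the error $Q^*-Q$. Guaranteeing a fixed fraction of $Q^*$ is NP-hard for weighted networks \cite{dlt}, so rigorous work has concentrated on the expected additive error. It was bounded by $0.4672$ by Dinh, Li and Thai \cite{dlt}, by $0.42084$ by Kawase, Matsui and Miyauchi \cite{kmm}, and recently by $0.3790$ by Garc\'{\i}a-Soriano and Miyauchi \cite{gm}. All three methods solve a semidefinite relaxation and label each node from a Gaussian projection of its own vector. Little room is left among the known rules of this kind, for which the analysis of \cite{gm} cannot go below $0.3785$.

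Here we show that the projection followed by extremal moves has a better guarantee than any projection alone. The improvement is governed by
\begin{equation}
s=\frac1{\langle k\rangle}+C,\qquad C=\frac3L\sum_{\triangle}\frac1{k_{\max}(\triangle)},
\label{s}
\end{equation}
where $\langle k\rangle=2L/N$, the sum runs over the triangles, and $k_{\max}$ is the largest degree in a triangle. The triangles on any one link have $\sum1/k_{\max}\le1$, so $C\le1$. In a $k$-regular network $C$ is $1-1/k$ times the usual clustering coefficient.

The idea of correcting a semidefinite rounding by local moves is due to Feige, Karpinski and Langberg \cite{fkl}, for Max-Cut at maximum degree $d$. Hsieh and Kothari \cite{hk} sharpened their analysis using high powers of the correlations among neighbors. Buhai et al.\ \cite{buhai} reached a gain of order $1/(d\ln d)$ through simultaneous moves, whose benefit is linear and whose interference is quadratic. We use all three ideas. The new points are the control of the global term $\sum_ra_r^2$, a gain linear in $1/\langle k\rangle$ with no logarithm and no restriction on hubs, a gain from clustering at arbitrary degree, and an argument that applies to the unknown optimal rules. Triangles also help in Max-Cut \cite{ahn}, because their three links cannot all take the worst-case correlation. For modularity they can, and the gain has a different origin.

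For a quantity $Y$ defined on pairs of nodes, let $[Y]_1$ be its average over oriented links and $[Y]_0=\sum_{ij}p_ip_jY_{ij}$. For one defined on nodes, let $\overline Y=\sum_ip_iY_i$. The relaxation maximizes $[X]_1-[X]_0$ over positive semidefinite matrices with
\begin{equation}
X_{ii}=1,\quad X_{ij}\ge0,\quad X_{jl}\ge X_{ij}+X_{il}-1.
\label{sdp}
\end{equation}
Refs.~\cite{dlt,kmm,gm} omit the last constraint. For an optimal $X$ we put
\[
\rho=[X]_1,\qquad z=[X]_0,\qquad v=[(X-\rho)^2]_1 .
\]
The co-membership matrix of any partition is feasible, so $Q^*\le\rho-z$.

A \emph{rule} is a measurable map $f$ from some $\mathbb R^D$ to probability vectors on a finite set of labels. To \emph{project} with $f$, draw standard Gaussian vectors $g_i\in\mathbb R^D$, jointly Gaussian with $\E g_ig_j^{T}=X_{ij}I$, and then label the nodes independently with probabilities $f(g_i)$. The $q$-spoke rule of Frieze and Jerrum \cite{fj} has $D=q$ and selects the largest coordinate of $g_i$.

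We write $\phi_n$ for the component of degree $n$ in the Hermite expansion of a function $\phi$. If $y,y'$ are standard Gaussian vectors with correlation $x$, then \cite{od}
\begin{equation}
\E\,\phi(y)\psi(y')=\sum_{n\ge0}x^n\,\E\,\phi_n\psi_n .
\label{herm}
\end{equation}
Let $w_r=\E f_r$ and $\omega=\sum_rw_r^2$. By eq.(\ref{herm}), two distinct nodes receive the same label with probability $\omega+m_f(X_{ij})$, where
\[
m_f(x)=\sum_{n\ge1}W_nx^n,\qquad W_n=\sum_r\|f_{r,n}\|_2^2,
\]
and $\sum_{n\ge1}W_n\le1-\omega$. In particular $m_f$ is convex and increasing on $[0,1]$, and $m_f(x)\le(1-\omega)x$. Averaging over all pairs, including $i=j$, gives
\begin{equation}
\E|a-w|^2=\E\sum_ra_r^2-\omega\le(1-\omega)z .
\label{vol}
\end{equation}
Hence, as in \cite{kmm}, the modularity $Q_0$ of the projection obeys
\begin{multline}
\E Q_0\ge Q^*-\big(\rho-m_f(\rho)\big)\\
+\big([m_f(X)]_1-m_f(\rho)\big)+\omega z,
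\label{base}
\end{multline}
and the last two terms are nonnegative. Let $m_q$ be the curve of the $q$-spoke rule and $M(x)=\sup_fm_f(x)$. We define
\begin{equation}
\alpha_7=\sup_{0\le x\le1}\big(x-m_7(x)\big),\quad
\alpha_*=\sup_{0\le x\le1}\big(x-M(x)\big).
\end{equation}

The moves are driven by two local variables. Let $\kappa_i(r)$ be the number of neighbors of $i$ with label $r$, and let $r(i)$ be the label of $i$. The first variable is the deficit
\begin{equation}
R_i=\max_rh_i(r)-h_i(r(i)),\quad h_i(r)=\frac{\kappa_i(r)}{k_i}-a_r .
\end{equation}
Here $\lambda_i=h_i(r(i))$ is the fitness of \cite{da}, and with two communities $R_i=\max(0,-2\lambda_i)$.

The second variable measures how much a neighborhood fluctuates. Call a link \emph{regular} if $|X_{ij}-\rho|\le\delta$ and $X_{ij}<1$, where $\delta$ is an absolute constant fixed below. For a fixed node $i$ and each neighbor $j$ along a regular link, write
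\begin{equation}
g_j=X_{ij}\,g_i+\sqrt{1-X_{ij}^2}\;y_j .
\label{res}
\end{equation}
The residuals $y_j$ are standard Gaussian, jointly independent of $g_i$, and have correlations
\begin{equation}
t_{jl}=\frac{X_{jl}-X_{ij}X_{il}}{\sqrt{(1-X_{ij}^2)(1-X_{il}^2)}}.
\label{t}
\end{equation}
We put $V_i=k_i^{-2}\sum_{j,l}t_{jl}^2$, summed over these neighbors.

After solving the relaxation, we proceed in one of two ways:
\begin{itemize}
\item \emph{Extremal sweep.} Project with the 7-spoke rule. Take the nodes with $V_i>0$ whose two largest coordinates are $g_i^1$ and $g_i^2$, and rank them by increasing $|g_i^1-g_i^2|/\sqrt{V_i}$. For each initial segment of the ranking, including the empty one, move all its nodes at once to whichever of communities 1 and 2 held more of their neighbors in the projection. Ties do not move. Keep the best of the resulting partitions.

\item \emph{Extremal dynamics.} Project with a rule $f$. Move the node with the largest $R_i-p_i$ to the label maximizing $h_i$, and repeat while that largest value is positive. Do this for each $f$ in a finite table, and keep the best partition.
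\end{itemize}

A simple example, in the spirit of Karloff's for Max-Cut \cite{karloff}, shows what happens without the moves. Fix a rational $x\in(0,1)$ and a length $\ell$ with $x\ell$ an integer. The nodes are the words of length $\ell$ over $A$ letters, linked when they agree in exactly $x\ell$ places. The eigenvectors of the random walk are the characters of $\mathbb Z_A^\ell$. Those that depend on one place have eigenvalue $\Lambda=x-(1-x)/(A-1)$. Those that depend on more have eigenvalue at most $x^2+1/(A-1)$, which is below $\Lambda$ for large $A$. Every feasible $X$ therefore has $\rho-z\le\Lambda(1-z)$.

Grouping the words by their first letter gives $Q^*\ge x-1/A=\Lambda(1-1/A)$. So an optimal $X$ has $z\le1/A$ and $\rho\le x$. Averaging it over the symmetries of the network gives an optimal solution with $X_{ij}\le x$ on every link, and then $\E Q_0\le m_f(x)$ for every rule. The expected error is at least $x-m_f(x)-1/A$, with or without the last constraint in eq.(\ref{sdp}).

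Thus no choice of rules, even one adapted to the network, guarantees an expected error below $\alpha_*$. Together with eq.(\ref{base}), the example also shows that the worst-case error of the 7-spoke projection is exactly $\alpha_7$. That projection is the algorithm of \cite{gm}, whose error is at most $0.3790$ by their Theorem 4.16. Hence
\begin{equation}
\alpha_*\le\alpha_7\le0.3790 .
\end{equation}

Both procedures take polynomial time. The sweep tests at most $N+1$ partitions. Each step of the dynamics raises $Q$, which is a multiple of $1/4L^2$ in $[-1,1]$, so there are at most $8L^2$ steps. As is customary we treat the relaxation and the Gaussian sampling as exact. Since $s>1/N$, inverse polynomial errors are absorbed in the margins below. Our results, compared with earlier ones in Table~\ref{tab}, are the following.

\medskip\noindent\textbf{Theorem 1.} \emph{There is an absolute constant $c>0$ such that, on every network, the extremal sweep attains}
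\begin{equation}
\E Q\ge Q^*-\alpha_7+c\left(\frac1{\langle k\rangle}+C\right).
\end{equation}

\noindent\textbf{Theorem 2.} \emph{There is an absolute constant $K$ with the following property. For each $s_0\in(0,1]$ there is a finite table of rules for which the extremal dynamics attains, on every network with $s\ge s_0$,}
\begin{equation}
\E Q\ge Q^*-\alpha_*+e^{-K\ln^2(4/s_0)} .
\end{equation}

\begin{table}[t]
\begin{tabular}{|l|c|}
\hline
Method & Guaranteed error\\
\hline\hline
Hyperplanes \cite{dlt} & $0.4672$\\ \hline
Hyperplanes \cite{kmm} & $0.42084$\\ \hline
Seven spokes \cite{gm} & $\alpha_7\le0.3790$\\ \hline
Limit of all projections & $\alpha_*\le\alpha_7$\\ \hline
Extremal sweep & $\alpha_7-cs$\\ \hline
Extremal dynamics, $s\ge s_0$ & $\alpha_*-e^{-K\ln^2(4/s_0)}$\\ \hline
\end{tabular}
\caption{Bounds on $Q^*-\E Q$, with $s=1/\langle k\rangle+C$. The last two rows are Theorems 1 and 2.}
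\label{tab}
\end{table}

In the proofs, $c$ and $K$ are positive absolute constants that may change from line to line. They never depend on the network, the rule or $s_0$. Besides eq.(\ref{herm}) we use three standard Gaussian inequalities. Hypercontractivity \cite{od} gives $\E\phi(y)\phi(y')\le\|\phi\|_{1+x}^2$ at correlation $x\in[0,1]$, and $\|Z\|_4\le3\|Z\|_2$ for a polynomial $Z$ of degree two. Pisier's inequality \cite{pisier} gives $\E|\phi-\E\phi|\le\sqrt{\pi/2}\,\E|\nabla\phi|$ for Lipschitz $\phi$.

We begin with estimates common to both theorems. The first removes the extreme values of $\rho$. For a unit vector $e$ we have $\E(e\cdot g)f_r\le\E(e\cdot g)_+f_r\le\sqrt{w_r/2}$, so every rule has $W_1\le1/2$. It follows that
\[
m_f(\tfrac12)\le\frac{W_1}2+\frac{1-\omega-W_1}4\le\frac38-\frac\omega4 ,
\]
whence $\alpha_*\ge1/8$ and $\alpha_7\ge9/56$. On the other hand $1-m_q(1)=1/q$. By continuity there is $\rho_1\in[0.6,1)$ such that, for $x\ge\rho_1$,
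\[
x-m_7(x)\le\alpha_7-\tfrac1{100},\qquad x-m_{20}(x)\le\alpha_*-\tfrac1{100}.
\]
The same bounds hold trivially for $x\le1/10$. We put the 20-spoke rule in the table. Since $s\le2$ and neither procedure lowers $Q$, eq.(\ref{base}) proves both theorems unless $\rho\in[1/10,\rho_1]$, which we assume from now on.

Next we bound the last two terms of eq.(\ref{base}) for any rule with $m_f(\rho)\ge m_7(1/10)/2$. All rules used below satisfy this condition. By hypercontractivity, label $r$ contributes at most $w_r^{2/(1+\rho_1)}$ to $m_f(\rho)$. The labels with $w_r$ below a small constant therefore contribute at most half of it, and the other labels are bounded in number. So some label, which we call 1, contributes at least $c$. Its contribution is at most $w_1(1-w_1)$, and hence
\begin{equation}
w_1\ge c,\qquad1-w_1\ge c,\qquad\omega\ge c .
\label{big}
\end{equation}
The nonlinear part $Y=\sum_{n\ge2}\rho^n\|f_{1,n}\|_2^2$ of this contribution is also at least $c$. Indeed, if it is less than half of the contribution, the linear component $f_{1,1}$ is a centered Gaussian variable of variance at least $c$. The function $\sum_{n\ge0}\rho^nf_{1,n}$ is a conditional expectation of $f_1$, so it is nonnegative. Thus $\sum_{n\ge2}\rho^nf_{1,n}\ge-1-\rho f_{1,1}$, which gives $Y\ge\E(-1-\rho f_{1,1})_+^2\ge c$.

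For $x\ge0$ and $n\ge2$ one has
\[
x^n-\rho^n-n\rho^{n-1}(x-\rho)\ge\rho^{n}(x-\rho)^2 .
\]
So $[m_f(X)]_1-m_f(\rho)\ge Yv$, and eq.(\ref{base}) becomes
\begin{equation}
\E Q_0\ge Q^*-\big(\rho-m_f(\rho)\big)+cv+\omega z .
\label{slack}
\end{equation}

We shall also need that the worst correlation exceeds $1/2$. Let $c_0\le0.4$ be a lower bound for $\omega$ in eq.(\ref{big}), and let $x'=1/2+c_0/4$. Since $nx^{n-1}\le2x'$ on $[0,x']$, a rule that is nearly optimal at $x'$ has slope at most $(1-c_0)2x'\le1-c_0/2$ on that interval. Therefore $M(x)\ge M(x')-(1-c_0/2)(x'-x)$ for $x\le x'$. With $\rho_0=1/2+c_0/8$ we get
\begin{equation}
x-M(x)\le\alpha_*-c_0^2/16\qquad(x\le\rho_0).
\label{half}
\end{equation}

Sparsity and clustering enter through eq.(\ref{t}). Suppose first that $X_{ij}=X_{il}=\rho$. Then $X_{jl}=\rho$ gives $t_{jl}=\rho/(1+\rho)$, and eq.(\ref{sdp}) always gives $t_{jl}\ge-(1-\rho)/(1+\rho)$. Put $\gamma=c_0/16$ and
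\[
t_0=\frac{\rho-\gamma}{1+\rho}\ge\frac1{40},\qquad\theta=\frac{1-\rho+\gamma}{1+\rho}.
\]
By uniform continuity we can fix an absolute $\delta\le(1-\rho_1)/2$ so that $t_{jl}\ge-\theta$ for any two regular links at $i$, and $t_{jl}\ge t_0$ if $jl$ is a regular link too.

Let $b_i$ be the fraction of irregular links at $i$, and $b=\sum_ip_ib_i\le v/\delta^2$. Let $s_ik_i^2$ be the number of ordered pairs $(j,l)$ of regular neighbors with $t_{jl}\ge t_0$. The pairs $j=l$ contribute $\sum_i(1-b_i)/2L\ge1/\langle k\rangle-b$ to $\overline s$. Each triangle of regular links contributes at least $3/(Lk_{\max})$. The remaining triangles have $\sum1/k_{\max}\le bL$. Hence
\begin{equation}
\overline s\ge s-4b,\qquad\overline V\ge t_0^2\,(s-4b).
\label{geo}
\end{equation}

We now prove Theorem 1. Fix $\nu\in(0,1]$ and put $\eta_i=\nu\sqrt{V_i}\le\nu$. Let $I_i$ indicate that node $i$ is ranked and has $|g_i^1-g_i^2|\le\eta_i$. These nodes form an initial segment of the ranking, so it suffices to analyze their move. Let $\chi(g)$ be $1$ if the largest coordinate of $g$ is the first, $-1$ if it is the second, and $0$ otherwise. Put $\chi_i=\chi(g_i)$ and $F_i=(\kappa_i(1)-\kappa_i(2))/k_i$.

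The move changes $\chi_i$ by some $d_i$ with $|d_i|\le2I_i$, and leaves $\chi_i^2$ unchanged. The indicator that $i$ and $j$ share label 1 or 2 is $(\chi_i^2\chi_j^2+\chi_i\chi_j)/2$. So the change in modularity is
\begin{align}
\Delta Q&=\overline{dF}+\tfrac12[d_id_j]_1-\overline d\,\overline\chi-\tfrac12\overline d^{\,2}\nonumber\\
&\ge\overline{I(|F|-\chi F)}-2[I_iI_j]_1-30\overline I^{\,2}-\tfrac1{28}\overline\chi^{\,2}.
\label{dq}
\end{align}

Consider the three losses first. Always $\E I_i\le\eta_i\le\nu$. If $X_{ij}\le\rho_1+\delta$, the pair $(g_i^1-g_i^2,g_j^1-g_j^2)$ has a bounded density, so $\E I_iI_j\le K\eta_i\eta_j\le K(\eta_i^2+\eta_j^2)$. The pairs with larger $X_{ij}$ have weight at most $b$ in $[\,\cdot\,]_1$ and at most $2z$ in $[\,\cdot\,]_0$. Finally $\overline\chi=a_1-a_2$, so $\E\overline\chi^{\,2}\le2z$ by eq.(\ref{vol}). The expected losses are thus at most
\begin{equation}
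K\nu^2\overline V+K\nu(b+z)+z/14 .
\label{loss}
\end{equation}

For the gain, fix $i$ with $V_i>0$. As $|F_i|-\chi_iF_i\ge0$, we may keep only the event that $I_i=1$ and $g_i\in[-2,2]^7$. Its probability lies between $c\eta_i$ and $\eta_i$. Condition on such a $g_i$, and let $g^\circ$ be $g_i$ with its first two coordinates replaced by their mean. For the regular neighbors define
\[
\phi^j(y)=\chi\Big(X_{ij}g^\circ+\sqrt{1-X_{ij}^2}\,y\Big),\quad S=\frac1{k_i}\sum_j\phi^j(y_j).
\]
By eq.(\ref{res}), $\phi^j(y_j)\ne\chi_j$ only if two coordinates of the argument of $\chi$ are within $\eta_i$ of each other. This has probability at most $K\eta_i$, so $\E|F_i-S|\le K\eta_i+b_i$. Exchanging $y^1$ and $y^2$ reverses the sign of $\phi^j$, so $\E\phi^j=0$. Conditionally on $g_i$ we therefore have
\begin{equation}
\E(|F_i|-\chi_iF_i)\ge\E|S|-K\eta_i-2b_i .
\label{gain}
\end{equation}

The key estimate is $\E|S|\ge c\sqrt{V_i}$. Odd components of different neighbors may cancel in $S$, but the presence of a third community creates a quadratic component that cannot cancel. To see it, take $\psi(y)=-(y^1-y^2)y^3/\sqrt2$, a Hermite polynomial of degree two and unit norm. Since $(y^1-y^2)\phi^j=|y^1-y^2|\,|\phi^j|$,
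\[
\beta_j:=\E\phi^j\psi=-\tfrac1{\sqrt2}\,\E\,|y^1-y^2|\,|\phi^j|\,y^3 .
\]
With the other coordinates fixed, $|\phi^j|$ either vanishes or is the indicator of a half-line $y^3<\text{const}$, and the second case has positive probability. So $\beta_j>0$. It is a continuous function of $(g^\circ,X_{ij})$ on a fixed compact set, and therefore $\beta_j\ge c$.

Let $Z=k_i^{-1}\sum_j\psi(y_j)$, and let $S_e$ be the part of $S$ that is even under reversing all the $y_j$. By symmetry $\|S\|_1\ge\|S_e\|_1$. The expansion of $S_e$ has only even degrees $n\ge2$, for which $t_{jl}^n\le t_{jl}^2$. Eq.(\ref{herm}) then gives
\[
\E Z^2=V_i,\quad\E S_e^2\le V_i,\quad\E S_eZ=\sum_{j,l}\frac{\beta_jt_{jl}^2}{k_i^2}\ge cV_i .
\]
By H\"older's inequality and hypercontractivity,
\[
cV_i\le\|S_e\|_1^{1/2}\|S_e\|_2^{1/2}\|Z\|_4\le3\|S\|_1^{1/2}V_i^{3/4},
\]
which is the key estimate.

By eq.(\ref{gain}), the first term of eq.(\ref{dq}) has expectation at least $(c\nu-K\nu^2)\overline V-2\nu b$. We subtract eq.(\ref{loss}) and add eq.(\ref{slack}), where $\omega=1/7$ and $v\ge\delta^2b$:
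\begin{multline*}
\E Q\ge Q^*-\alpha_7+(c\nu-K\nu^2)\overline V\\
+(c-K\nu)\,b+(\tfrac1{14}-K\nu)\,z .
\end{multline*}
A small enough absolute $\nu$ leaves a margin $c(\overline V+b)$. By eq.(\ref{geo}) this is at least $cs$, and Theorem 1 is proved.

For Theorem 2 we first measure what the dynamics gains from an arbitrary partition. Let $\Gamma$ be the initial value of $\overline{R-p}$. We claim that the total gain obeys
\begin{equation}
\Delta Q\ge\Gamma_+^2/12 .
\label{eo}
\end{equation}
Suppose $\Gamma>0$. Moving node $j$ raises $Q$ by exactly $2p_j(R_j-p_j)$. It changes each $h_i(r)$ by at most $p_j$, plus $1/k_i$ if $i$ is a neighbor of $j$. For $i\ne j$ the deficit $R_i$ changes by at most twice as much, while $R_j$ stays in $[0,2]$. So $\overline R$ changes by at most $6p_j$.

Follow the dynamics until $\max_i(R_i-p_i)\le\Gamma/2$ for the first time. By then $\overline R$ has dropped by at least $\Gamma/2$, so the moves made have $\sum p_j\ge\Gamma/12$. Each of them gained at least $p_j\Gamma$, which proves eq.(\ref{eo}).

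To build the table, put $\tau=e^{-K_0\ln^2(4/s_0)}$, with $K_0$ a sufficiently large absolute constant, and $\epsilon=\tau^7$. All curves $m_f$ have slope at most $K$ on $[0,\rho_1]$. So there is a finite list of rules containing, for every $\rho\le\rho_1$, a rule $f^0$ with $m_{f^0}(\rho)\ge M(\rho)-\tau^{15}$. By $L^2$ approximation these can be step functions with rational data. The table holds each $f^0$ and its smoothed version
\[
f(g)=\E_yf^0\big(\sqrt{1-\epsilon}\,g+\sqrt\epsilon\,y\big),
\]
which is applied by giving each node independent Gaussian noise. Smoothing multiplies $W_n$ by $(1-\epsilon)^n$, so
\begin{equation}
m_f(\rho)\ge M(\rho)-K\epsilon,\qquad\sum_nnW_n\le1/\epsilon .
\label{smooth}
\end{equation}

We shall obtain a margin $\tau^{15}$. If $\rho\le\rho_0$, or if $v+z\ge\tau^{14}$, the projection with $f^0$ already has this margin, by eq.(\ref{half}) or by eqs.(\ref{big}) and (\ref{slack}). So assume $\rho>\rho_0$ and $v+z<\tau^{14}$, and project with $f$. It suffices to show that $\E\Gamma\ge\tau^3/2$. Then eq.(\ref{eo}) and Jensen's inequality give an expected gain $\tau^6/48$, which exceeds $K\epsilon+\tau^{15}$, and eqs.(\ref{base}) and (\ref{smooth}) finish the proof.

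We first pass to an ideal neighborhood in which all links have correlation $\rho$. Put $\sigma=\sqrt{1-\rho^2}$. For an irregular neighbor $j$ of $i$, let $y_j$ be a new independent Gaussian vector, so that $t_{jj}=1$ and $t_{jl}=0$ for $l\ne j$. Summing now over all neighbors, define
\begin{align*}
H&=\frac1{k_i}\sum_jf(\rho g_i+\sigma y_j)-w,\\
T_i&=\E\big(\max_rH_r-f(g_i)\cdot H\big)\ge0 .
\end{align*}

We compare $\E R_i$ with $T_i$ in three steps. Replacing $a$ by $w$ costs at most $2\sqrt z$, by eq.(\ref{vol}). Given the Gaussian vectors the labels are independent, so by convexity we may replace each label by its mean $f(g_j)$ without increasing the expected deficit. Finally we replace $g_j$ by $\rho g_i+\sigma y_j$. On a regular link these two vectors have correlation at least $1-K(X_{ij}-\rho)^2$, so eqs.(\ref{herm}) and (\ref{smooth}) give
\[
\E|f(g_j)-f(\rho g_i+\sigma y_j)|^2\le K(X_{ij}-\rho)^2/\epsilon .
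\]
On an irregular link this bound holds because $|X_{ij}-\rho|>\delta$. Using also $\overline p\le z$, we obtain
\begin{equation}
\E\Gamma\ge\overline T-3\sqrt z-K\sqrt{v/\epsilon}\ge\overline T-K\tau^{7/2}.
\label{ideal}
\end{equation}
It remains to prove $\overline T\ge\tau^3$.

Although $f$ is not known explicitly, its near optimality forces a sharp border around label 1. Let $u(g)=\E_yf(\rho g+\sigma y)-w$ be the mean of $H$ given $g_i=g$. Let $r'=r'(g)$ maximize $u_r(g)$ over $r\ne1$, and put
\[
\mu=u_1-u_{r'},\qquad B=\{g:|\mu(g)|\le\tau\}.
\]
The function $\mu$ is Lipschitz. Gaussian integration by parts gives, for almost every $g$,
\begin{equation}
\nabla\mu(g)=\frac\rho\sigma\E_y\,y\phi(y),\quad\phi(y)=(f_1-f_{r'})(\rho g+\sigma y),
\label{grad}
\end{equation}
and in particular $|\nabla\mu|\le K$.

Let $\tilde f$ be any rule with the same labels that may also use an extra Gaussian coordinate $\xi$. Expand the quadratic form $m_{\tilde f}(\rho)$ around $f$, and keep only the $\xi$ component of label 1 in the second-order term. As $m_{\tilde f}(\rho)\le M(\rho)\le m_f(\rho)+\tau^2$,
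\begin{equation}
2\,\E(\tilde f-f)\cdot u+\rho\,\big(\E\,\xi\tilde f_1\big)^2\le\tau^2 .
\label{opt}
\end{equation}
We apply this twice. First let $\tilde f=f$ outside $B$, and on $B$ choose label 1 or $r'$ according to the sign of $\xi$. Then $\rho\,\Pb(B)^2/2\pi\le2\tau\Pb(B)+\tau^2$, so $\Pb(B)\le K\tau$.

Second, let $\tilde f$ choose the largest $u_r$. Then $\E(\max_ru_r-f\cdot u)\le\tau^2$, and hence $\E[f_1;\mu<-\tau]\le\tau$ and $\E[1-f_1;\mu>\tau]\le\tau$. With eq.(\ref{big}) and $\Pb(B)\le K\tau$, this shows that the events $\mu>\tau$ and $\mu<-\tau$ both have probability at least $c$.

Pisier's inequality for $\mu$ truncated at $\pm\tau$ now gives $\E[|\nabla\mu|;B]\ge c\tau$. Since $\Pb(B)\le K\tau$ and $|\nabla\mu|\le K$, there is a set $B'\subseteq B$ with $\Pb(B')\ge c\tau$ on which $|\nabla\mu|\ge c$. By eq.(\ref{grad}), the linear component of $\phi$ has norm $\|\phi_1\|_2\ge c$ for $g\in B'$.

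A bounded function with such a linear component must have weight in high degrees too. Fix $g\in B'$ and $J\ge2$, and let $e$ be the unit vector along $\E y\phi$. The generating function of the Hermite polynomials gives
\[
G(x):=\E\phi(y+xe)=\sum_nG_n\frac{x^n}{\sqrt{n!}},
\]
with $|G_n|\le\|\phi_n\|_2$ and $G_1=\|\phi_1\|_2$. Let $P$ be the sum of the terms with $n<J$. Bernstein's inequality for polynomials states that $|P'(0)|\le(J/x_0)\max_{|x|\le x_0}|P|$. For $x_0=2J/G_1$ it yields a point $|x|\le x_0$ with $|P(x)|\ge2$. There $|G-P|\ge1$, because $|G|\le1$. The Cauchy--Schwarz inequality applied to $G-P$ gives
\begin{equation}
\sum_{n\ge J}t_0^n\|\phi_n\|_2^2\ge e^{-x_0^2/t_0}\ge e^{-KJ^2}.
\label{tail}
\end{equation}

In high degrees the neighbors cannot cancel each other. Take a node with $s_i\ge s_0/4$, and let $U_n=k_i^{-2}\sum_{j,l}t_{jl}^n$. Entrywise powers of a correlation matrix are positive semidefinite, so $U_n\ge0$. Moreover $U_n\ge s_it_0^n-\theta^n$. Since $\rho>\rho_0=1/2+2\gamma$, we have $\theta/t_0\le(1-2\gamma)/(1+2\gamma)$. So there is $J$ with $2\le J\le K\ln(4/s_0)$ such that $U_n\ge s_0t_0^n/8$ for all $n\ge J$.

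Condition on $g_i=g\in B'$ and put $S'=H_1-H_{r'}-\mu$, which has mean zero. By eqs.(\ref{herm}) and (\ref{tail}),
\[
\E S'^2=\sum_{n\ge1}U_n\|\phi_n\|_2^2\ge\frac{s_0}8e^{-KJ^2}\ge8\tau ,
\]
provided $K_0$ is large. None of the constants $c,K$ depends on $K_0$, so this choice is not circular. As $|S'|\le2$, we get $\E|S'|\ge4\tau$. Keeping only labels 1 and $r'$ in the maximum,
\[
\E\max_rH_r-\max_ru_r\ge\tfrac12\big(\E|\mu+S'|-|\mu|\big)\ge\tau .
\]
For $g\notin B'$ the left side is nonnegative by convexity, and always $\max_ru_r\ge f\cdot u$. Thus $T_i\ge\tau\Pb(B')\ge c\tau^2$.

Finally, $b\le\tau^{14}/\delta^2\le s_0/8$, so eq.(\ref{geo}) gives $\overline s\ge s_0/2$. Since $s_i\le1$, the nodes with $s_i\ge s_0/4$ have total weight $\sum p_i\ge s_0/4$. Hence $\overline T\ge cs_0\tau^2\ge\tau^3$. With eq.(\ref{ideal}) this proves Theorem 2.

To sum up, extremal moves started from a semidefinite projection improve the best known guarantee for modularity maximization on every network. On any family with bounded mean degree, or with $C$ bounded away from zero, the improvement does not vanish with the size, and it goes past the worst-case limit of all Gaussian rounding rules. The constants have not been optimized and the margins they give are small. The margins tend to zero when $\langle k\rangle\to\infty$ and $C\to0$ together, so we do not lower the worst-case constant over all networks. The sweep is explicit, whereas the table of Theorem 2 is only shown to exist. We make no claim about performance on benchmarks, but any heuristic that keeps its best partition can be run after either procedure without losing the guarantee.

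\end{document}
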